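\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\emp}{\varnothing}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\PPT}{\mathrm{PPT}}
\newcommand{\vol}{\mathrm{vol}}

\title{Locality of the contact process on expanders\\ and preferential attachment models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the contact process on large-set expanders that converge locally. We prove that the infection persists for a time exponential in the number of vertices when its rate is above the survival threshold of the local limit, and that it does not when the rate is below. For all but countably many rates, the infected fraction stays close to the survival probability of the limit for an exponentially long time. The limit is arbitrary: it need not be a tree, be transitive, or have bounded degrees. For preferential attachment models with $m\geq2$ and $\delta>-m$, both exponential persistence and convergence of the infected fraction hold at every positive rate.

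The proof has three steps. First, we use self-duality to turn the merging of two forward infections into a count of pivotal edges. This shows that the process cannot linger at a density strictly between zero and the survival probability. Second, we show with Ramsey's theorem that a cheap way of bringing the density down would produce such a lingering trajectory. Third, we combine the two facts in a renewal argument.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
Two basic models describe the spread of an infection on a network. If recovered vertices become immune after a fixed infectious period, the final outbreak is a cluster of bond percolation. If they can be infected again, one obtains the contact process of Harris \cite{Har74}, also called the SIS epidemic. On a finite graph the contact process always dies out. Its phase transition concerns how long this takes, and what fraction of the vertices is infected in the meantime.

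For percolation, the transition on well-connected graphs is determined by the local limit. Benjamini, Nachmias and Peres \cite{BNP11} proved this for regular expanders of large girth. Alimohammadi, Borgs and Saberi \cite{ABS23} proved it for all large-set expanders with bounded average degree, and identified the density of the giant component with the survival probability of the limit. Hazra, van der Hofstad and Ray \cite{HHR23} showed that preferential attachment models belong to this class, and then computed their percolation threshold on the P\'olya point tree.

The corresponding question for the contact process has been treated model by model. The threshold for exponential persistence is that of the limiting tree for random regular graphs \cite{LS17,MV16} and, under conditions on the degrees, for configuration models \cite{NNS22,JLM25}; see also \cite{BNNS21}. These proofs rely on the randomness of the graph and on the branching structure of its limit. Results for general graphs require the rate to be large compared with the inverse isoperimetric constant \cite{GMT05}, or to exceed the critical value of $\mathbb Z$ \cite{MMVY16,SV17}, and so do not locate the threshold. Jahnel, L\"uchtrath and M\"onch \cite{JLM25} study the relation between metastability and local limits in general, and argue that the exponential time scale is the one on which to pose the question.

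For preferential attachment, the problem goes back to Berger, Borgs, Chayes and Saberi \cite{BBCS05}, who introduced the P\'olya urn description of the model in order to study it. For $\delta\geq0$, Can \cite{Can17} proved persistence up to times of the form $\exp(cn/(\log n)^C)$, and determined the infected fraction up to constant factors at small rates.

In this paper we prove that the contact process is local on every large-set expander sequence with bounded average degree. The argument for percolation does not carry over, for two reasons. Infection paths are oriented in time, so two large clusters that touch need not help each other. Moreover, on an inhomogeneous limit the infection may survive by moving to ever rarer parts of the graph, and a finite graph can lose those parts at a subexponential cost.

\subsection{The models}
Graphs are locally finite and may have multiple edges and loops. Loops play no role in the dynamics. The graph $G_n$ has vertex set $[n]=\{1,\dots,n\}$.

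\paragraph{The contact process.} Each infected vertex recovers at rate $1$, and transmits the infection along each incident edge at rate $\lambda>0$. We write $\xi_t$ for the infected set in $G_n$ at time $t$ when $\xi_0=[n]$, and
\[
\Tcal_n=\inf\{t:\xi_t=\emp\}
\]
for the extinction time. For a random rooted graph $(G,o)$ with law $\mu$, let
\begin{equation}\label{eq:zeta}
\zeta(\lambda)=\prob\big(\text{the infection started at $o$ reaches infinitely many vertices of $G$}\big),
\end{equation}
where the probability includes the choice of $(G,o)$. This is also the probability that the infection never dies out (see Lemma~\ref{lem:explosion}). The function $\zeta$ is non-decreasing. We put $\lambda_c=\inf\{\lambda:\zeta(\lambda)>0\}$, and write $\zeta(\lambda-)$ for the left limit.

\paragraph{Preferential attachment.} Fix an integer $m\geq2$ and $\delta>-m$. Start from a finite graph on two vertices, one of which has degree at most $m$. In model (d), each vertex $v\geq3$ arrives with $m$ edges. These are attached one after the other, each to a vertex $u<v$ chosen with probability proportional to the current degree of $u$ plus $\delta$. Models (a) and (b) are the variants that allow self-loops; see \cite[Section~1.2]{HHR23}.

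\subsection{Main results}
Large-set expanders and local convergence are defined in Section~\ref{sec:prelim}. Probabilities below refer to both the graph and the infection.

\begin{theorem}[Locality of the contact process]\label{thm:main}
Let $(G_n)$ be a possibly random large-set expander sequence with bounded average degree that converges locally in probability to $\mu$. For all $\lambda,\vep>0$ there are $c>0$ and $t_0<\infty$ such that
\begin{equation}\label{eq:main}
\prob\Big(\zeta(\lambda-)-\vep\leq\frac{|\xi_t|}{n}\leq\zeta(\lambda)+\vep\quad\text{for all }t\in[t_0,\e^{cn}]\Big)\to1 .
\end{equation}
If $\lambda>\lambda_c$, then $\prob(\e^{cn}\leq\Tcal_n\leq\e^{Cn})\to1$ for some $0<c<C<\infty$. If $\zeta(\lambda)=0$, in particular if $\lambda<\lambda_c$, then $\prob(\Tcal_n\leq\e^{\vep n})\to1$ for every $\vep>0$.
\end{theorem}

\begin{theorem}[Metastability of preferential attachment models]\label{thm:PA}
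Let $G_n$ be model (a), (b) or (d) with $m\geq2$ and $\delta>-m$, and let $\zeta$ be the function \eqref{eq:zeta} for the P\'olya point tree. For every $\lambda>0$ there are $0<c<C<\infty$ such that $\prob(\e^{cn}\leq\Tcal_n\leq\e^{Cn})\to1$. Moreover, whenever $t_n\to\infty$ and $\log t_n=o(n)$,
\[
\frac{|\xi_{t_n}|}{n}\overset{\prob}{\longrightarrow}\zeta(\lambda)>0 .
\]
\end{theorem}

\paragraph{Observations and discussions.}
\begin{enumerate}
\item The two bounds in \eqref{eq:main} match for all but countably many $\lambda$. A continuity condition also appears in the percolation theorem of \cite{ABS23}. At these rates, duality shows that an infection started from one uniform vertex is alive at time $t_n$ with probability $\zeta(\lambda)+o(1)$, for $t_n$ as in Theorem~\ref{thm:PA}.
\item For any $d$-regular expanders whose girth tends to infinity, the threshold for exponential persistence is the survival threshold of the $d$-regular tree. This is the analogue of \cite{BNP11}. To our knowledge even this case was open outside random constructions.
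\item Theorem~\ref{thm:PA} removes the logarithmic loss in the exponent in \cite{Can17}, identifies the limiting density, and includes $\delta<0$. For $\delta>0$ it contrasts with percolation, which has a positive threshold \cite{HHR23}.
\item Some connectivity assumption is needed. A disjoint union of slowly growing graphs can have any of their local limits, and it has a subexponential extinction time. The bound $\e^{o(n)}$ below $\lambda_c$ cannot be made polynomial: attaching a star with $n/\log n$ leaves changes neither the local limit nor large-set expansion.
\end{enumerate}

\section{Overview of proof of Theorem~\ref{thm:main}}
We first fix the setting. We then state the propositions on which the proof rests and deduce both theorems from them.

\subsection{Local convergence and large-set expanders}\label{sec:prelim}
Let $B_r(x)$ be the ball of radius $r$ around $x$. The sequence $(G_n)$ \emph{converges locally in probability} to $\mu$ if, for every $r$ and every finite rooted graph $F$, the fraction of $x\in[n]$ with $B_r(x)\simeq F$ converges in probability to $\mu(B_r(o)\simeq F)$.

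For disjoint vertex sets $S,A$, let $e(S,A)$ be the number of edges between them. Following \cite{ABS23}, $(G_n)$ is a \emph{large-set expander sequence with bounded average degree} if there are $d<\infty$ and, for each $\beta\in(0,1/2)$, a number $\alpha(\beta)>0$ such that, with probability tending to one, the average degree is at most $d$ and
\[
e(S,S^c)\geq\alpha(\beta)|S|\qquad\text{whenever }\beta n\leq|S|\leq n/2 .
\]

Every subsequence has a further subsequence along which almost surely the ball frequencies converge and, for each rational $\beta$, these bounds eventually hold. We may therefore assume that \emph{the graphs $G_n$ are deterministic}, provided that our constants depend on the sequence only through $\mu$, $d$ and $\alpha(\cdot)$. This will be the case; only the meaning of ``$n$ large'' depends on the sequence. An event holds \emph{with overwhelming probability} if its complement has probability at most $\e^{-cn}$ for some $c>0$ and all large $n$.

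Expansion enters only through the following standard fact (compare \cite{ABSt04,ABS23}).

\begin{lemma}[Large sets are close]\label{lem:close}
For $\beta\in(0,1/2)$ there is $R(\beta)$ such that, for large $n$ and every $A\subset[n]$ with $|A|\geq\beta n$, fewer than $\beta n$ vertices are at distance more than $R(\beta)$ from $A$.
\end{lemma}
\begin{proof}
Let $A'$ be disjoint from $A$ with $|A'|\geq\beta n$. Every edge cut between $A$ and $A'$ has at least $\alpha(\beta)\beta n$ edges. By Menger's theorem there are that many edge-disjoint paths between them. One of these has length at most $R(\beta)=d/(2\alpha(\beta)\beta)$.
\end{proof}

We write $G_n^D$ for the graph on $[n]$ obtained by removing all edges at vertices of degree greater than $D$. We shall often use McDiarmid's inequality \cite{McD89}: if a function $f$ of $N$ independent variables changes by at most $b$ when one variable is changed, then $\prob(|f-\E f|\geq u)\leq2\exp(-2u^2/(Nb^2))$.

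\subsection{The graphical representation}
We use the construction of Harris \cite{Har78}; see also \cite{Lig99}. Each vertex carries a rate-one Poisson process of \emph{recovery marks} on the time axis $\R$. Each oriented edge carries a Poisson process of \emph{$\lambda$-arrows} of rate $\lambda$, coupled so that it increases with $\lambda$. A \emph{$\lambda$-path} moves forward in time, follows finitely many $\lambda$-arrows, and avoids recovery marks. The $\lambda$-process started from $A$ at time $s$ is
\[
\xi^A_{s,t}=\{y:\text{a $\lambda$-path leads from $A\times\{s\}$ to $(y,t)$}\},
\]
and $\xi^A_t=\xi^A_{0,t}$. It is monotone in $A$, in $\lambda$ and in the graph. It is additive: $\xi_t^{A\cup A'}=\xi_t^A\cup\xi_t^{A'}$. It is also self-dual: reversing time and all arrows preserves the law of the representation. A set $I$ is called \emph{immortal} if the recovery marks on $I$ are ignored. All the properties just listed remain true with an immortal set.

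Given $\tau>0$, the $i$-th \emph{block} is the part of the representation in the time interval $((i-1)\tau,i\tau]$. A \emph{cell} is a pair $(x,i)$ of a vertex and a block. To \emph{delete} this cell is to make $x$ healthy at the start of block $i$ and keep it healthy throughout that block.

\subsection{Proof strategy}
The upper bound on the density needs no expansion.

\begin{proposition}[Upper bound]\label{prop:upper}
For $\lambda,\vep>0$ and all sufficiently large fixed $L_0$, with overwhelming probability $|\xi_{L_0}|\leq(\zeta(\lambda)+\vep)n$.
\end{proposition}

The first main step says that intermediate densities are transient.

\begin{proposition}[No intermediate density]\label{prop:linger}
Let $0<\lambda<\lambda'$ and $\vep>0$. There are $L$ and $D_0$ such that for every $D\geq D_0$ there is $c>0$ with the following property. For large $n$ and all $A,I\subset[n]$, the $\lambda'$-process $U$ on $G_n^D$ with $U_0=A$ and immortal set $I$ satisfies
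\[
\prob\big(\vep n\leq|U_t|\leq(\zeta(\lambda)-\vep)n\ \text{ for all }t\in[0,L]\big)\leq\e^{-cn}.
\]
\end{proposition}

The idea is as follows. If $U$ is present near every vertex, then a second infection started at a typical vertex is soon absorbed by $U$. If the second infection survives, the two must therefore meet. Until they meet they are independent. By self-duality, the rate at which they meet is then the density of edges that are pivotal for joining a backward infection to $U$. The gap $\lambda'-\lambda$ bounds the total number of such edges. So the backward infection can rarely survive and miss $U$.

Proposition~\ref{prop:linger} does not say in which direction the density leaves the intermediate range. The second step settles this.

\begin{proposition}[Robustness]\label{prop:robust}
Let $0<\lambda<\lambda'$, $0<9\vep\leq\zeta(\lambda)$ and $\tau=\vep/2$. There are $\eta>0$ and $D$ such that, for every fixed $T\in\N$, the following holds with overwhelming probability. Whichever set of at most $\eta n$ cells is deleted, the $\lambda'$-process on $G_n^D$ started from $[n]$ at time $0$ has more than $(\zeta(\lambda)-4\vep)n$ infected vertices at time $T\tau$.
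\end{proposition}

It is essential that $\eta$ does not depend on $T$. If a few deletions could bring the density down, we could apply them in every time window at a small cost per unit time. We would then add immortal vertices until the density became intermediate. The number of vertices needed may fluctuate in time, and Ramsey's theorem supplies a long stretch on which it does not.

For preferential attachment we need one more fact.

\begin{proposition}[Survival on the P\'olya point tree]\label{prop:PPT}
For $m\geq2$ and $\delta>-m$, the P\'olya point tree satisfies $\zeta(\lambda-)=\zeta(\lambda)>0$ for every $\lambda>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use repeatedly that a time interval of length $u$ contains at most $2un$ recovery marks with overwhelming probability, and that the number of infected vertices can drop only at these marks. It suffices to prove \eqref{eq:main} with $\vep$ replaced by a fixed multiple of $\vep$.

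\emph{Upper bound.} Take $L_0$ from Proposition~\ref{prop:upper}. For $s\geq L_0$ we have $\xi_s\subset\xi^{[n]}_{s-L_0,s}$. Apply the proposition at all multiples $s$ of $\vep/2$ in $[L_0,\e^{cn}+1]$, with $c$ small enough for a union bound. Comparing each $t$ with the next such $s$ gives $|\xi_t|\leq(\zeta(\lambda)+2\vep)n$ on $[L_0,\e^{cn}]$.

\emph{Lower bound.} The rates at which $\zeta$ is left-continuous are dense. By monotonicity we may thus assume that $\zeta(\lambda-)=\zeta(\lambda)=:\zeta\geq10\vep$.

Choose $\lambda_0<\lambda$ with $\zeta(\lambda_0)\geq\zeta-\vep$. Proposition~\ref{prop:robust} for $(\lambda_0,\lambda,\vep)$ gives $\eta$ and a degree bound $D_1$, with $\tau=\vep/2$. Put $\gamma=\min(\vep,\eta)/4$, and choose $\lambda_1<\lambda$ with $\zeta(\lambda_1)\geq\zeta-\gamma$. Proposition~\ref{prop:linger} for $(\lambda_1,\lambda,\gamma)$ gives $L$ and a degree bound $D\geq D_1$. Take $L_0$ from Proposition~\ref{prop:upper} for $(\lambda,\gamma)$, and let it be a multiple of $\tau$.

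For the rest of this step, all processes have rate $\lambda$ and live on $G_n^D$, which can only make $\xi$ smaller. The conclusions of Propositions~\ref{prop:upper} and~\ref{prop:robust} remain valid on this graph by monotonicity. Put $Y_s=\xi^{[n]}_{s-L_0,s}$ and $a_*=\lceil(L+2)/\tau\rceil$. Call the non-negative multiples of $\gamma/2$ \emph{grid times}. For a grid time $s$, each of the following holds with overwhelming probability, uniformly in $s$:
\begin{enumerate}
\item[(i)] $|Y_s|\leq(\zeta+\gamma)n$;
\item[(ii)] the conclusion of Proposition~\ref{prop:robust} holds with time origin $s-L_0$, for $T=L_0/\tau+a$ and all $1\leq a\leq a_*$;
\item[(iii)] there are at most $\gamma n$ recovery marks in $[s,s+\gamma/2]$, and at most $\vep n$ in $[s+a\tau,s+(a+1)\tau]$ for each $0\leq a<a_*$;
\item[(iv)] $|\xi_t|\notin[\gamma n,(\zeta-2\gamma)n]$ for some $t\in[s,s+L]$.
\end{enumerate}
For (iv) we used the Markov property and Proposition~\ref{prop:linger}. For small $c>0$, with high probability (i)--(iv) hold at all grid times up to $2\e^{cn}$. Assume that they do.

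Call a grid time $s$ \emph{good} if $|\xi_s|\geq(\zeta-3\gamma)n$. Time $0$ is good. Let $s\leq\e^{cn}$ be good. If $s\leq L_0$, then $Y_s\subset\xi_s$. Otherwise $\xi_s\subset Y_s$, and (i) applies. In both cases $|Y_s\setminus\xi_s|\leq4\gamma n\leq\eta n$.

Delete the cells of the vertices of $Y_s\setminus\xi_s$ in the block that starts at $s$. After time $s$, the process started from $[n]$ at time $s-L_0$ is then contained in $\xi$. By (ii), $|\xi_{s+a\tau}|>(\zeta-5\vep)n$ for $1\leq a\leq a_*$, and this also holds for $a=0$. By (iii),
\begin{equation}\label{eq:stay}
|\xi_t|\geq(\zeta-6\vep)n>\gamma n\qquad\text{for all }t\in[s,s+L+2].
\end{equation}
Now apply (iv) at the grid time $s+\gamma/2$. Because of \eqref{eq:stay}, it gives $t\in[s+\gamma/2,s+\gamma/2+L]$ with $|\xi_t|>(\zeta-2\gamma)n$. By (iii), the first grid time at or after $t$ is good, and it lies in $(s,s+L+2]$. By induction, the bound in \eqref{eq:stay} holds on $[0,\e^{cn}]$. This proves \eqref{eq:main}.

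\emph{Extinction time.} If $\lambda>\lambda_c$, then $\zeta(\lambda-)>0$, so \eqref{eq:main} gives $\Tcal_n\geq\e^{cn}$ with high probability. For $u\leq1$, a set of $j$ infected vertices dies out within time $u$ with probability at least $(u/2)^j\e^{-\lambda udn}$: it is enough that each of them has a recovery mark and that there is no arrow at all. Taking $u=1$ and $j=n$, and repeating the attempt, gives $\Tcal_n\leq\e^{Cn}$ with high probability.

If $\zeta(\lambda)=0$, use Proposition~\ref{prop:upper} and take $u=\sqrt\vep$. From any state, extinction occurs within time $L_0+1$ with probability at least $\frac12\exp(-n[\vep\log(2/\sqrt\vep)+\lambda d\sqrt\vep\,])$. The bracket tends to $0$ with $\vep$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PA}]
For $m\geq2$ and $\delta>-m$, models (a), (b) and (d) are large-set expander sequences with bounded average degree \cite[Proposition~2.3]{HHR23}. They converge locally in probability to the P\'olya point tree \cite{BBCS14,GHHR22}. Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:PPT}.
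\end{proof}

\subsection{Discussions and open problems}
We do not know whether $\zeta$ can jump at a rate above $\lambda_c$ on a limit of large-set expanders. At such a rate Theorem~\ref{thm:main} would give only two bounds on the density. We also do not prove that $n^{-1}\log\Tcal_n$ converges. For preferential attachment we expect that it does, and its behaviour for small $\lambda$ would be interesting. Finally, our only example of failure without expansion is disconnected. It would be interesting to know which weaker connectivity assumptions suffice.

\subsection{Organisation of the article}
Section~\ref{sec:local} collects local approximations and proves Proposition~\ref{prop:upper}. Proposition~\ref{prop:linger} is proved in Section~\ref{sec:linger}, Proposition~\ref{prop:robust} in Section~\ref{sec:robust}, and Proposition~\ref{prop:PPT} in Section~\ref{sec:PPT}. The appendix deals with the possibility that the infection on the limit reaches infinitely many vertices in finite time.

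\section{Local approximations}\label{sec:local}
In this section we apply McDiarmid's inequality with one variable per vertex. That variable consists of the recovery marks at the vertex and the arrows leaving it.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $E$ be the event that the infection from the root, confined to $B_r(o)$, either reaches distance $r$ or is alive at time $L_0$. The probability of reaching distance $r$ decreases to $\zeta(\lambda)$ as $r\to\infty$, and a confined infection dies out. So we can choose $r$, and then any large $L_0$, such that $E$ has probability at most $\zeta(\lambda)+\vep/4$ in the limit graph. Choose $k$ with $\mu(|B_{2r}(o)|>k)<\vep/4$.

If $y\in\xi_{L_0}$, then the event $E$ occurs for the backward infection from $(y,L_0)$. Let $Z$ count the $y$ with $|B_{2r}(y)|\leq k$ for which it occurs. For large $n$, local convergence gives $|\xi_{L_0}|\leq Z+\vep n/4$ and $\E Z\leq(\zeta(\lambda)+\vep/2)n$. The variable at $x$ affects only the terms with $y\in B_r(x)$. If there is such a term, then $B_r(x)\subset B_{2r}(y)$, so there are at most $k$ of them. McDiarmid's inequality completes the proof.
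\end{proof}

Fix a rate $\lambda'$. Call $y$ \emph{$\ell$-exposed} in a time interval if that interval contains a time-ordered chain of $\ell+1$ consecutive $\lambda'$-arrows ending at $y$. If $y$ is not $\ell$-exposed, then its state during the interval depends only on what happens in $B_\ell(y)$. This remains true if vertices are made immortal, infected or cured by hand.

\begin{lemma}[Concentration for bounded degrees]\label{lem:conc}
Fix $D,\lambda',L,\beta>0$. There are $\ell$ and $c>0$ such that, for large $n$ and every graph on $[n]$ with degrees at most $D$, the following hold with probability at least $1-\e^{-cn}$.
\begin{enumerate}
\item[(a)] At most $\beta n$ vertices are $\ell$-exposed in $[0,L]$.
\item[(b)] For any given $t\leq L$, initial set and immortal set, the $\lambda'$-process satisfies $\big||U_t|-\E|U_t|\big|\leq\beta n$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex is $\ell$-exposed with probability at most $(D\lambda'L)^{\ell+1}/(\ell+1)!$. Choose $\ell$ so that this is at most $\beta/4$. Let $Z$ be the number of exposed vertices, and let $Z'$ be the number of vertices reached at time $t$ by a path with at most $\ell$ arrows. Then $Z'\leq|U_t|\leq Z'+Z$. Changing one variable changes $Z$ and $Z'$ by at most $(D+1)^{\ell+1}$. So both are within $\beta n/4$ of their means with overwhelming probability, and (a) and (b) follow.
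\end{proof}

In the next lemma the radius is chosen before the time $T$. This is what allows unbounded degrees.

\begin{lemma}[Survival is witnessed locally]\label{lem:witness}
Let $\lambda,\beta>0$ and $t\geq0$, and let $o$ be uniform in $[n]$. For all sufficiently large $r$ and every $T>0$ there is $D_0$ such that, for large $n$, the following has probability at least $\zeta(\lambda)-\beta$. There is a $\lambda$-path in $G_n^{D_0}$ from $(o,0)$ to time $t+T$ that stays in $B_r(o)$ up to time $t$.
\end{lemma}
\begin{proof}
Work first on the limit graph. By Lemma~\ref{lem:explosion}, with probability $\zeta(\lambda)$ some path leads from $(o,0)$ to a point $(x,t)$ from which infinitely many vertices are reached. For large $r$, such a path exists inside $B_r(o)$ with probability greater than $\zeta(\lambda)-\beta$. By Lemma~\ref{lem:explosion} again, it can be continued to time $t+T$. The whole path visits finitely many vertices. So for large $D_0$, still with probability greater than $\zeta(\lambda)-\beta$, it can be chosen inside $B_{D_0}(o)$ and through vertices of degree at most $D_0$. The conditional probability of this event given the graph is a function of $B_{D_0+1}(o)$, so local convergence applies.
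\end{proof}

\section{Absence of intermediate densities}\label{sec:linger}
Fix $\lambda<\lambda'$ and put $\sigma=\lambda'-\lambda$. In the first two subsections the graph is any finite graph on $[n]$, and all processes have the same immortal set $I$. Let $U$ be the $\lambda'$-process started from a deterministic set. The notation $\xi^A_{s,t}$ refers to the $\lambda$-process built from the same representation as $U$. Let $X$ be a $\lambda$-process started from a uniform vertex $o$ and built from an \emph{independent} representation. Define
\[
p(t,s)=\E\big[e(X_t,U_s)\,\one_{\{X_t\cap U_s=\emp\}}\big].
\]
We shall use this quantity in three ways.

\subsection{Pivotal edges and first meetings}
The first use is a form of Russo's formula. Comparing two nearby parameters in this way is the sprinkling method of \cite{AKS82}.

\begin{lemma}[Bound on pivotal edges]\label{lem:piv}
For all $s,t\geq0$ and $M>0$,
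\[
\prob(X_t\cap U_s\neq\emp)\leq\frac{\E|U_{s+t}|}{n}
\qquad\text{and}\qquad
\int_0^M\!\!\int_0^{2M}p(t,s)\,ds\,dt\leq\frac{3M}{\sigma}.
\]
\end{lemma}
\begin{proof}
Let $g(t,s)=\prob(X_t\cap U_s=\emp)$ and $q(t,s)=\sum_{x\notin I}\prob(X_t\cap U_s=\{x\})$. Two disjoint sets come to intersect when one infects the other. Two intersecting sets become disjoint when their only common vertex recovers in one of them. Hence
\[
\partial_tg=-\lambda p+q,\qquad\partial_sg=-\lambda'p+q,
\qquad\text{so that}\qquad
\frac{d}{dt}\,g(t,u-t)=\sigma p(t,u-t).
\]
In particular $g(t,s)\geq g(0,s+t)=1-\E|U_{s+t}|/n$. Also $\int_0^up(t,u-t)\,dt\leq1/\sigma$. Integrating this over $u\in[0,3M]$ gives the second claim.
\end{proof}

The second use is as a meeting rate for two infections that both run forward in time.

\begin{lemma}[First meeting]\label{lem:meet}
For all $s,t,T\geq0$,
\[
\prob\big(\xi^{X_t}_{s,s+T}\cap U_{s+T}\neq\emp\big)\leq\prob(X_t\cap U_s\neq\emp)+(\lambda+\lambda')\int_0^Tp(t+u,s+u)\,du .
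\]
\end{lemma}
\begin{proof}
While $\xi^{X_t}_{s,s+u}$ and $U_{s+u}$ are disjoint, they are driven by marks and arrows at different vertices. So up to the first $u$ at which they intersect, this pair has the same law as the independent pair $(X_{t+u},U_{s+u})$. It is therefore enough to bound the probability that the independent pair intersects at some $u\in[0,T]$. From a disjoint state $(S,A)$, an intersection is created at rate $(\lambda+\lambda')e(S,A)$. The expected number of such transitions is the last term in the statement.
\end{proof}

\subsection{Absorption of a local infection}
The third use is to show that the meeting does take place. For a vertex set $K$, put $\vol(K)=\sum_{x\in K}(1+\deg x)$.

\begin{lemma}[Absorption]\label{lem:absorb}
For $k\in\N$ and $\beta\in(0,1)$ there is $C=C(k,\beta,\lambda')$ with the following property. For $M\geq1$ and $0<T\leq M$ there are numbers $\Delta(x)\geq0$ with $\sum_x\Delta(x)\leq3n/(\sigma T)$ such that every connected set $K$ with $\vol(K)\leq k$ satisfies
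\begin{equation}\label{eq:absorb}
\frac1M\int_0^M\prob\big(K\cap U_s\neq\emp,\ \xi^K_{s,s+T}\not\subset U_{s+T}\big)\,ds\leq\beta+C\sum_{x\in K}\Delta(x).
\end{equation}
\end{lemma}
\begin{proof}
For a set $A$, let $\partial A$ be the set of vertices outside $A$ with a neighbour in $A$. Put $f_t(x,A)=\prob(\xi_t^{\{x\}}\not\subset\xi_t^A)$. This is non-increasing in $t$, because an inclusion between the two processes persists once it holds. Define
\[
\Delta(x)=\frac1M\int_0^M\E\big[\one_{\{x\in\partial U_s\}}f_T(x,U_s)\big]\,ds .
\]

\emph{Summing $\Delta$.} By self-duality, for $x\notin A$,
\[
\prob\big(x\in\xi_t^{\{y\}},\ \xi_t^{\{y\}}\cap A=\emp\big)=\prob\big(y\in\xi_t^{\{x\}}\setminus\xi_t^A\big).
\]
Multiply by $e(\{x\},A)$ and sum over $x$ and $y$. This gives
\[
n\,\E\big[e(X_t,A)\one_{\{X_t\cap A=\emp\}}\big]=\sum_{x\notin A}e(\{x\},A)\,\E\big|\xi^{\{x\}}_t\setminus\xi_t^A\big|\geq\sum_{x\in\partial A}f_T(x,A)\qquad(t\leq T).
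\]
Now take $A=U_s$ and average over $t\in[0,T]$ and $s\in[0,M]$. Lemma~\ref{lem:piv} yields $\sum_x\Delta(x)\leq3n/(\sigma T)$.

\emph{From boundary vertices to $K$.} Suppose that $A\cap K\neq\emp$. By a fixed rule depending only on $A\cap K$, list $K\setminus A$ as $x_1,\dots,x_j$ so that each $x_i$ is joined by a designated edge to $(A\cap K)\cup\{x_1,\dots,x_{i-1}\}$. Put $A_i=A\cup\{x_1,\dots,x_i\}$. If $\xi_T^{\{x_i\}}\subset\xi_T^{A_{i-1}}$ for every $i$, then additivity gives $\xi_T^K\subset\xi_T^A$. Also $\xi^{U_s}_{s,s+T}\subset U_{s+T}$. Thus, on $\{K\cap U_s\neq\emp\}$ and with $A=U_s$,
\begin{equation}\label{eq:telescope}
\prob\big(\xi^K_{s,s+T}\not\subset U_{s+T}\mid U_v,\ v\leq s;\ \text{all marks and arrows up to time }s\big)\leq\sum_{i=1}^jf_T(x_i,A_{i-1}).
\end{equation}

Let $u=\beta/(1+(1+2\lambda')k)$, and take $s\geq u$. Let $Q$ be the event that no recovery mark or $\lambda'$-arrow touches $K$ during $(s-u,s]$. Then $\prob(Q^c)\leq(1+2\lambda')ku$. Condition on $U_{s-u}$, assuming that it meets $K$, and on all marks and arrows in $(s-u,s]$ that do not touch $K$. This determines the set $A$ that $U_s$ equals on $Q$, and hence the list $x_1,\dots,x_j$.

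For $i\leq j$, let $Q_i$ be the event that the only marks or arrows touching $K$ during $(s-u,s]$ are $i-1$ arrows along the designated edges into $x_1,\dots,x_{i-1}$, in this order. On $Q_i$ we have $U_s=A_{i-1}$, and so $x_i\in\partial U_s$. The conditional probabilities of $Q_i$ and $Q$ have ratio
\[
\frac{(\lambda'u)^{i-1}}{(i-1)!}\geq c_0:=\frac{\min(1,\lambda'u)^k}{k!}.
\]
Therefore, for each $i\leq k$,
\[
\E\big[\one_Q\one_{\{K\cap U_s\neq\emp,\ i\leq j\}}f_T(x_i,A_{i-1})\big]\leq\frac1{c_0}\sum_{x\in K}\E\big[\one_{\{x\in\partial U_s\}}f_T(x,U_s)\big].
\]
Sum over $i$, use \eqref{eq:telescope} on $Q$, and average over $s$. The event $Q^c$ and the times $s<u$ contribute at most $(1+2\lambda')ku+u=\beta$. This proves \eqref{eq:absorb} with $C=k/c_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:linger}}
We may assume that $\vep\leq1$. Put $\beta=\vep/14$ and $J=\lceil3(\lambda+\lambda')/(\sigma\beta)\rceil$.

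\paragraph{Choice of scales.} Set $t_0=0$. For $i=0,\dots,J-1$, make the following choices in order:
\begin{itemize}
\item a radius $r_i\geq R(\beta)$ for which Lemma~\ref{lem:witness} applies at time $t_i$;
\item an integer $k_i$ with $\mu\big(\vol(B_{2r_i}(o))>k_i\big)<\beta$;
\item a time $T_i\geq1$ with $3k_iC(k_i,\beta,\lambda')/(\sigma T_i)\leq\beta$.
\end{itemize}
Then put $t_{i+1}=t_i+T_i$. Let $M=t_J$ and $L=2M$. Let $D_0$ exceed all $k_i$ and all the degree bounds given by Lemma~\ref{lem:witness} for $(t_i,r_i,T_i)$. Fix $D\geq D_0$. All processes now live on $G_n^D$, while balls and their volumes are taken in $G_n$.

\paragraph{A process that stays macroscopic reaches the full density.} We claim that, for large $n$ and uniformly in $A$ and $I$,
\begin{equation}\label{eq:claim}
\min_{s\leq M}\prob(|U_s|\geq\beta n)\geq1-\beta
\quad\Longrightarrow\quad
\max_{s\leq L}\frac{\E|U_s|}{n}\geq\zeta(\lambda)-7\beta .
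\end{equation}

By Lemma~\ref{lem:piv}, there is $i<J$ with $\int_{t_i}^{t_{i+1}}\int_0^{2M}p\,ds\,dt\leq3M/(\sigma J)$. Write $t,T,r,k$ for $t_i,T_i,r_i,k_i$. Then
\begin{equation}\label{eq:epoch}
\frac{\lambda+\lambda'}{M}\int_0^M\!\!\int_0^Tp(t+u,s+u)\,du\,ds\leq\frac{3(\lambda+\lambda')}{\sigma J}\leq\beta .
\end{equation}
Let $K=B_r(o)$, and let $X'\subset X_t\cap K$ be the set reached by paths that stay in $K$. Lemma~\ref{lem:witness} and the Markov property give
\[
\prob\big(\xi^{X'}_{s,s+T}\neq\emp\big)\geq\zeta(\lambda)-\beta\qquad\text{for every }s,
\]
since an immortal set only helps survival. If $\xi^{X'}_{s,s+T}$ is non-empty and $\xi^K_{s,s+T}\subset U_{s+T}$, then $\xi^{X_t}_{s,s+T}$ intersects $U_{s+T}$. Hence
\begin{equation}\label{eq:split}
\zeta(\lambda)-\beta\leq\prob\big(\xi^{X_t}_{s,s+T}\cap U_{s+T}\neq\emp\big)+\prob\big(\xi^K_{s,s+T}\not\subset U_{s+T}\big).
\end{equation}

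We average \eqref{eq:split} over $s\in[0,M]$. By Lemmas~\ref{lem:piv} and~\ref{lem:meet} and by \eqref{eq:epoch}, the first term on the right has average at most $\max_{s\leq L}\E|U_s|/n+\beta$. We split the second term into three parts.
\begin{itemize}
\item The event $\vol(B_{2r}(o))>k$ has probability at most $\beta$ for large $n$.
\item The event $K\cap U_s=\emp$ has probability at most $2\beta$. This follows from the hypothesis in \eqref{eq:claim} and Lemma~\ref{lem:close}, because $o$ is independent of $U$.
\item In the remaining case $K$ is connected in $G_n^D$, and Lemma~\ref{lem:absorb} applies. Each vertex lies in $B_r(y)$ for at most $k$ vertices $y$ with $\vol(B_{2r}(y))\leq k$. So this case has average probability at most $\beta+(Ck/n)\sum_x\Delta(x)\leq2\beta$.
\end{itemize}
Adding these bounds proves \eqref{eq:claim}.

\paragraph{Conclusion.} By Lemma~\ref{lem:conc}(b), there is $c>0$ such that, for large $n$ and every $s\leq L$,
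\begin{equation}\label{eq:conc}
\prob\big(\big||U_s|-\E|U_s|\big|>\vep n/4\big)\leq\e^{-cn}.
\end{equation}
Suppose that the event in the proposition has probability greater than $\e^{-cn}$. For each $s\leq L$ it then intersects the complement of the event in \eqref{eq:conc}. Therefore
\[
\frac{3\vep}{4}\leq\frac{\E|U_s|}{n}\leq\zeta(\lambda)-\frac{3\vep}{4}\qquad\text{for all }s\leq L .
\]
The left inequality and \eqref{eq:conc} give the hypothesis of \eqref{eq:claim}. The right inequality contradicts its conclusion, because $7\beta=\vep/2$. \qed

\section{Robustness of the infected phase}\label{sec:robust}
Fix $\lambda,\lambda',\vep,\tau$ as in Proposition~\ref{prop:robust}, and write $\zeta=\zeta(\lambda)$. Take $L$, $D=D_0$ and $c$ from Proposition~\ref{prop:linger}. Increasing $L$ if necessary, assume that $L=b\tau$ with $b\in\N$. All processes in this section have rate $\lambda'$ and live on $G_n^D$.

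\subsection{Perturbed orbits}
We first extend Proposition~\ref{prop:linger} to trajectories with small errors. The errors may be chosen with knowledge of the whole representation.

For $I\subset A\subset[n]$ and $F\subset[n]$, let $\Phi_i(A;I,F)$ be the state at the end of block $i$, when the state at its start is $A$, the set $I$ is immortal, and the cells $(x,i)$ with $x\in F\setminus I$ are deleted. An \emph{$\eta$-orbit with sources $I$} is a sequence $A_0,\dots,A_N$ of sets containing $I$ such that for each $i\geq1$ there is $F_i$ with
\[
|F_i|\leq\eta n\qquad\text{and}\qquad|A_i\,\triangle\,\Phi_i(A_{i-1};I,F_i)|\leq\eta n .
\]

\begin{lemma}[No intermediate perturbed orbit]\label{lem:orbit}
There are $\eta_0>0$ and $N\in\N$ such that the following holds with probability tending to one, uniformly over deterministic sets $I$. No $\eta_0$-orbit $A_0,\dots,A_N$ with sources $I$ has $|A_i|/n\in[3\vep,\zeta-3\vep]$ for all $i$.
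\end{lemma}
\begin{proof}
Choose $\beta\in(0,\vep]$ such that $[n]$ has at most $\e^{cn/2}$ subsets of size at most $\beta n$. Choose an integer $N'>2/c$, put $N=bN'$, and group the blocks into $N'$ \emph{stretches} of length $L$. By Lemma~\ref{lem:conc}(a), there is $\ell$ such that with high probability at most $\beta n/2$ vertices are $\ell$-exposed in each stretch. With high probability each block also has at most $\vep n$ recovery marks. Take $\eta_0$ with $2b\eta_0(D+1)^\ell\leq\beta/2$.

Suppose that these two events hold, and that an orbit as in the statement exists. In a given stretch, compare it with the unperturbed process that has immortal set $I$ and starts from the same set. At most $2b\eta_0n$ vertices are perturbed during the stretch. The two agree at each vertex that is not $\ell$-exposed and has no perturbed vertex within distance $\ell$. So at the end of each block they differ in at most $\beta n$ vertices. At these times the unperturbed process has density in $[2\vep,\zeta-2\vep]$. By the bound on recovery marks, it has density in $[\vep,\zeta-\vep]$ throughout the stretch.

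Thus the sets $A_0,A_b,\dots,A_{N'b}$ have the following property. In each stretch, the unperturbed process started from the current set stays in this range of densities, and it ends within Hamming distance $\beta n$ of the next set. Different stretches are independent. By Proposition~\ref{prop:linger}, the expected number of sequences with this property is at most
\[
2^n\big(\e^{-cn}\,\e^{cn/2}\big)^{N'}\leq(2/\e)^n\to0 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:robust}}
Put $\eta=\eta_0/4$, which does not depend on $T$, and fix $T$. Consider $T$ consecutive blocks and the process started from $[n]$ at their beginning. A set of cells in these blocks is a \emph{crash set} if its deletion leaves at most $(\zeta-4\vep)n$ infected vertices at their end. Let $\Gamma$ be the least size of a crash set.

Attach to the cell $(x,i)$ the recovery marks at $x$ and the arrows leaving $x$ during block $i$. These data are irrelevant once the cell is deleted, and further deletions only reduce the infection. So changing the data of one cell changes $\Gamma$ by at most one. By McDiarmid's inequality, $|\Gamma-\E\Gamma|\leq\eta n$ with overwhelming probability. It therefore suffices to show that $\E\Gamma>2\eta n$ for large $n$.

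Suppose not. Along a subsequence, to which we now restrict, we have
\begin{equation}\label{eq:cheap}
\prob(\Gamma\leq3\eta n)\to1 .
\end{equation}
We shall construct an orbit that Lemma~\ref{lem:orbit} forbids.

\paragraph{Superposing the crash sets.} Let $k_*=T+\lceil1/\eta\rceil$. By Lemma~\ref{lem:conc}(a), choose $\ell$ such that with high probability at most $\vep n/2$ vertices are $\ell$-exposed in $k_*$ consecutive blocks. Choose $J$ such that $(D+1)^\ell\lceil n/J\rceil\leq\vep n/2$ for large $n$. Fix sets
\[
\emp=I_0\subset I_1\subset\dots\subset I_J=[n]\qquad\text{with}\qquad|I_{j+1}\setminus I_j|\leq\lceil n/J\rceil .
\]

Given any sequence of blocks, let $\Fcal^{(i)}$ be a smallest crash set for the blocks $i-T+1,\dots,i$, selected by a fixed rule from these blocks alone. Let $\Fcal=\bigcup_i\Fcal^{(i)}$. For $T\leq k\leq k_*$ and $0\leq j\leq J$, define $A_i^{k,j}$ as follows. Start from $[n]$ at time $(i-k)\tau$, make $I_j$ immortal, delete all cells of $\Fcal$ at vertices outside $I_j$, and record the state at time $i\tau$.

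These sets decrease in $k$, increase in $j$, and contain $I_j$. Since $\Fcal\supset\Fcal^{(i)}$ and $k\geq T$,
\begin{equation}\label{eq:ends}
|A_i^{k,0}|\leq(\zeta-4\vep)n,\qquad\text{while}\qquad A_i^{k,J}=[n].
\end{equation}
If at most $\vep n/2$ vertices are $\ell$-exposed in the blocks $i-k_*+1,\dots,i$, then the choice of $J$ gives
\begin{equation}\label{eq:step}
|A_i^{k,j+1}\setminus A_i^{k,j}|\leq\vep n .
\end{equation}
Finally, for $k<k_*$,
\begin{equation}\label{eq:age}
A_i^{k,j}\setminus A_i^{k+1,j}\subset A_i^{k,0}\setminus A_i^{k+1,0}.
\end{equation}
Indeed, a vertex on the left is reached by a path starting at time $(i-k)\tau$. This path avoids $I_j$, because $I_j$ is permanently infected in the process of age $k+1$ too. So the vertex lies in $A_i^{k,0}$. It does not lie in $A_i^{k+1,0}\subset A_i^{k+1,j}$.

\paragraph{Making the statistics constant in time.} The \emph{statistics at time $i$} are the following numbers:
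\begin{itemize}
\item the number of cells of $\Fcal^{(i)}$ in block $i-a$, for $0\leq a<T$;
\item the sizes $|A_i^{k,j}|$, for $T\leq k\leq k_*$ and $0\leq j\leq J$.
\end{itemize}
They are a fixed function of the $W=k_*+2T$ consecutive blocks $i-k_*-T+1,\dots,i+T$. Round each statistic down to a multiple of $\gamma n$, where $\gamma=\min(\vep,\eta/T)$. This assigns a \emph{colour} to every ordered $W$-tuple of blocks. The number of colours is bounded independently of $n$.

We now look for a long run of one colour. That sliding-window functions of independent variables must have constant runs is known; see Alon and Feldheim \cite{AF14}. We use Ramsey's theorem \cite{Ram30} directly. It gives $N_*$, independent of $n$, such that every colouring of the $W$-element subsets of $[N_*]$ with this many colours is constant on the subsets of some set of size $N+T+W$.

Take $N_*$ independent blocks. Concatenating any fixed subsequence of them produces an ordinary graphical representation. The number of subsequences does not depend on $n$. So, by \eqref{eq:cheap}, the choice of $\ell$ and Lemma~\ref{lem:orbit}, with high probability all of the following hold:
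\begin{enumerate}
\item[(i)] every subsequence of $T$ blocks has a crash set of size at most $3\eta n$;
\item[(ii)] in every subsequence of $k_*$ blocks, at most $\vep n/2$ vertices are $\ell$-exposed;
\item[(iii)] every subsequence of $N$ blocks satisfies the conclusion of Lemma~\ref{lem:orbit} for each of $I_0,\dots,I_J$.
\end{enumerate}
Fix an outcome with these properties. Colour each $W$-element subset of $[N_*]$ by the colour of the corresponding blocks, taken in increasing order. Concatenate the blocks of a monochromatic set of size $N+T+W$. The resulting sequence has $N+T+1$ consecutive times, which we label $0,\dots,N+T$, at which each statistic differs by at most $\gamma n$ from its value at time $0$.

\paragraph{The forbidden orbit.} The sizes $|A_0^{k,0}|$ decrease in $k$. So there is $k\in[T,k_*)$ with $|A_0^{k,0}|-|A_0^{k+1,0}|\leq\eta n$. For this $k$, let $j$ be the least index with $|A_0^{k,j}|\geq4\vep n$. If $j=0$, then \eqref{eq:ends} gives $|A_0^{k,j}|\leq(\zeta-4\vep)n$. If $j>0$, then (ii) and \eqref{eq:step} give $|A_0^{k,j}|\leq5\vep n\leq(\zeta-4\vep)n$. Put $A_i=A_i^{k,j}$. Since $\gamma\leq\vep$,
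\[
|A_i|/n\in[3\vep,\zeta-3\vep]\qquad\text{for }0\leq i\leq N .
\]

For $1\leq i\leq N$, let $F_i$ be the set of $x$ with $(x,i)\in\Fcal$. These cells come from $\Fcal^{(i+a)}$ with $0\leq a<T$. The number of cells of $\Fcal^{(i+a)}$ in block $i$ is within $\gamma n$ of the number of cells of $\Fcal^{(0)}$ in block $-a$. Summing over $a$ and using (i), we get
\[
|F_i|\leq|\Fcal^{(0)}|+T\gamma n\leq4\eta n .
\]
By construction $\Phi_i(A_{i-1};I_j,F_i)=A_i^{k+1,j}$. By \eqref{eq:age}, this set differs from $A_i$ in at most
\[
|A_i^{k,0}|-|A_i^{k+1,0}|\leq\eta n+2\gamma n\leq4\eta n
\]
vertices. Thus $A_0,\dots,A_N$ is an $\eta_0$-orbit with sources $I_j$ whose densities all lie in $[3\vep,\zeta-3\vep]$. This contradicts (iii). \qed

\section{The contact process on the P\'olya point tree}\label{sec:PPT}
We recall the tree $\PPT(m,\delta)$ in the form given in \cite[Section~2.2]{HHR23}. Let $\chi=(m+\delta)/(2m+\delta)\in(0,1)$. Every node has an age in $(0,1]$, and the age of the root is uniform. Every other node has type $\mathsf O$ or $\mathsf Y$, according to whether it is older or younger than its parent; smaller ages mean older nodes. Given their ages and types, nodes reproduce independently.

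A node of age $z$ has $m$ children of type $\mathsf O$, or $m-1\geq1$ such children if it is itself of type $\mathsf Y$. Their ages are independent copies of $zV^{1/\chi}$, with $V$ uniform on $[0,1]$. The node also has a mixed Poisson number of children of type $\mathsf Y$, with parameter $\Lambda(z^{\chi-1}-1)$. Here $\Lambda$ is an independent Gamma variable of rate one. Its shape is $m+\delta+1$ at nodes of type $\mathsf O$, and $m+\delta$ otherwise.

The next lemma is a crude version of the star arguments in \cite{Pem92,BBCS05}. We include the proof because we need all $\delta>-m$.

\begin{lemma}[Survival from an old node]\label{lem:old}
For $\lambda_0>0$ there are $C,b>0$ with the following property. For $\lambda\geq\lambda_0$, an infection started at a node of type $\mathsf O$ and age $z\leq1/2$ reaches infinitely many descendants of that node, using only its subtree, with probability at least $1-Cz^b$.
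\end{lemma}
\begin{proof}
By monotonicity we take $\lambda=\lambda_0$. Suppose that an infected vertex $v$ has $j\geq1$ neighbours and one further neighbour $w$. Put $u=j^{-1/3}$ and $s=\lfloor(\log j)/3\rfloor$. With probability at least $1-u$, the vertex $v$ has no recovery mark in $[0,u]$. Each of the $j$ neighbours, independently, receives an arrow from $v$ in $[0,u]$ and has no recovery mark in $[0,s+1]$ with probability at least $cj^{-2/3}$. So some neighbour $v'$ does so with probability at least $1-\exp(-cj^{1/3})$.

Each interval $[i,i+1]$ with $1\leq i\leq s$ then has an independent and constant chance of containing an arrow $v'\to v$, a later arrow $v\to w$, and no recovery mark at $v$. Altogether, $w$ fails to be infected with probability at most $C(1+j)^{-\kappa}$, for some $\kappa\in(0,1]$. This bound also covers $j=0$.

Let $v_0$ be the starting node, and let $v_{i+1}$ be the first child of type $\mathsf O$ of $v_i$. Let $z_i$ be the age of $v_i$, and $j_i$ its number of children of type $\mathsf Y$. A Poisson variable $j$ with mean $a$ has $\E[1/(1+j)]\leq1/a$, and $\E[1/\Lambda]=1/(m+\delta)$ at nodes of type $\mathsf O$. By Jensen's inequality,
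\[
\E\big[(1+j_i)^{-\kappa}\mid z_i\big]\leq Cz_i^{b},\qquad b=(1-\chi)\kappa .
\]
Also $\E[z_i^b]=z^b(1+b/\chi)^{-i}$. Apply the first paragraph at the successive infection times of $v_0,v_1,\dots$, and sum over $i$. The infection fails to reach all these nodes with probability at most $Cz^b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:PPT}]
Fix $\lambda>0$ and $z\leq1/2$. Let $E_z(\lambda)$ be the event that the infection from the root reaches a node of type $\mathsf O$ with age at most $z$.

We explore the infection in stages, starting with the root. At each stage we reveal, for every node found so far, its children, its recovery marks and the arrows leaving it. We then add the nodes reached by paths that use only this information. Each stage adds finitely many nodes, and every node that is ever infected is eventually added. When a node is added, we know a time at which it is infected. Given its age and type, its subtree and the marks and arrows in that subtree are independent of everything revealed.

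Stopping at the first stage at which $E_z$ is observed, and using Lemma~\ref{lem:old} with $\lambda_0=\lambda/2$, we obtain
\begin{equation}\label{eq:Ez}
\zeta(\lambda'')\geq(1-Cz^b)\,\prob\big(E_z(\lambda'')\big)\qquad\text{for }\lambda''\geq\lambda/2 .
\end{equation}

Each newly added node has conditional probability at least $z^\chi\lambda/(1+\lambda)$ that its first child of type $\mathsf O$ has age at most $z$ and is infected before the node recovers. Applied to the root, this gives $\prob(E_z(\lambda))>0$. Hence $\zeta(\lambda)>0$, by \eqref{eq:Ez} with $z$ small. The same bound shows that $E_z(\lambda)$ occurs almost surely if the exploration never stops, so $\prob(E_z(\lambda))\geq\zeta(\lambda)$.

A path uses finitely many arrows, so $\prob(E_z(\lambda''))\uparrow\prob(E_z(\lambda))$ as $\lambda''\uparrow\lambda$. Therefore \eqref{eq:Ez} gives $\zeta(\lambda-)\geq(1-Cz^b)\zeta(\lambda)$. Letting $z\to0$ completes the proof.
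\end{proof}

\appendix
\section{Survival in the presence of explosion}
If the degrees are unbounded, the infection may reach infinitely many vertices in finite time. The following lemma shows that it then still survives in the ordinary sense.

\begin{lemma}\label{lem:explosion}
Let $G$ be locally finite, $o\in G$, $\lambda>0$ and $t\geq0$. Almost surely, if $(o,0)$ reaches infinitely many vertices, then so does $(x,t)$ for some $x\in\xi_t^{\{o\}}$.
\end{lemma}
\begin{proof}
Write $\xi=\xi^{\{o\}}$, and let $\sigma_k$ be the first time by which $k$ vertices have been reached. If only finitely many vertices are reached by time $t$, the claim is clear. So we consider the event $E=\{\sigma_k\leq t\text{ for all }k\}$.

For finite $A$, put
\[
w(A)=-\log\prob\big(A\times\{0\}\text{ reaches only finitely many vertices}\big).
\]
This is finite, because all of $A$ may recover before transmitting. It is increasing in $A$, and it is subadditive by Harris's inequality. By the strong Markov property and L\'evy's zero--one law, $w(\xi_{\sigma_k})\to\infty$ almost surely on $E$. By subadditivity, $w(\xi_{\sigma_k}\setminus K)\to\infty$ on $E$ for every finite $K$.

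Fix $a>0$, and let $q=\lceil\e^t\rceil$. Define stopping times $\rho_1<\rho_2<\cdots$ and disjoint sets $A_1,A_2,\dots$ recursively. Let $\rho_i$ be the first of the times $\sigma_k$ after $\rho_{i-1}$ at which
\[
A_i=\xi_{\rho_i}\setminus(A_1\cup\dots\cup A_{i-1})\qquad\text{has}\qquad w(A_i)\geq qa .
\]
On $E$, all $\rho_i$ exist and are at most $t$. Let $A_i'$ be the set of vertices of $A_i$ with no recovery mark in $(\rho_i,\rho_i+t]$. Given the history up to $\rho_i$ and the sets $A_1',\dots,A_{i-1}'$, each vertex of $A_i$ lies in $A_i'$ independently with probability $\e^{-t}\geq1/q$.

In a uniformly random partition of $A_i$ into $q$ classes, some class has $w\geq a$, by subadditivity. By symmetry, the first class does so with probability at least $1/q$. Hence $w(A_i')\geq a$ with conditional probability at least $1/q$. By the conditional Borel--Cantelli lemma, almost surely on $E$ this happens for some $i$.

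On $E$ we have $A_i'\subset\xi_t$. Since $a$ was arbitrary, $\xi_t$ contains finite sets with arbitrarily large $w$. By the Markov property at time $t$, almost surely on $E$ some point of $\xi_t\times\{t\}$ reaches infinitely many vertices.
\end{proof}

\end{document}
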